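\documentclass[11pt,letterpaper]{amsart}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{a4wide}
\usepackage[colorlinks=true,linkcolor=blue]{hyperref}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{mainthm}{Theorem}
\renewcommand{\themainthm}{\Roman{mainthm}}
\theoremstyle{remark}
\newtheorem{rmk}[thm]{Remark}

\newcommand{\C}{\mathbb{C}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\CP}{\mathbb{CP}}
\newcommand{\Gm}{\mathbb{G}_m}
\newcommand{\Sph}{\mathbb{S}}
\newcommand{\sL}{\mathcal{L}}
\newcommand{\sO}{\mathcal{O}}
\newcommand{\an}{\mathrm{an}}
\newcommand{\tp}{\mathrm{top}}
\newcommand{\sm}{\mathrm{sm}}
\newcommand{\mf}{\mathrm{mf}}
\newcommand{\red}{\mathrm{red}}
\newcommand{\et}{\textup{\'et}}
\newcommand{\pet}{\textup{pro\'et}}

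\begin{document}

\title[Riemann existence and homotopy invariance]{Riemann Existence And Homotopy Invariance For The Pro-\'etale Fundamental Group}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $X$ be a connected scheme locally of finite type over $\C$. We characterize topologically the covering spaces of $X^\an$ which are algebraizable, and we identify $\pi_1^\pet(X)$ with an explicit completion of $\pi_1^\tp(X^\an)$. The pro-\'etale fundamental group turns out to depend only on the topological space $X^\an$. Among proper equidimensional schemes it depends only on the homotopy type. A pair of homotopy equivalent projective surfaces shows that equidimensionality cannot be dropped.
\end{abstract}

\maketitle

\section*{Introduction}

The covering spaces of a connected, locally contractible space correspond to the sets with an action of its fundamental group. Let $X$ be a connected scheme locally of finite type over $\C$, and let $x_0\in X(\C)$. One would like to know how much of this correspondence for $X^\an$ is algebraic. For finite covers, A.~Grothendieck's answer \cite[Expos\'e XII, \S5]{SGA1} has three parts:
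\begin{itemize}
\item \emph{existence}: every finite covering space of $X^\an$ comes from a finite \'etale cover of $X$;
\item \emph{completion}: $\pi_1^\et(X,x_0)$ is the profinite completion of $\pi_1^\tp(X^\an,x_0)$;
\item \emph{invariance}: as a result, $\pi_1^\et(X,x_0)$ depends only on the homotopy type of $X^\an$.
\end{itemize}

B.~Bhatt and P.~Scholze \cite{BS15} enlarged the class of finite \'etale covers to that of \emph{geometric covers}, which may have infinite degree and are classified by the topological group $\pi_1^\pet(X,x_0)$. J.-K.~Yu and L.~Zhang \cite[Theorems I and II]{YZ22} proved that analytification is an equivalence from the geometric covers of $X$ to the \emph{algebraizable} covering spaces of $X^\an$, \emph{i.e.} those which come from a scheme locally of finite type over $X$. They deduced a comparison map with dense image
\[
c_X\colon \pi_1^\tp(X^\an,x_0)\longrightarrow\pi_1^\pet(X,x_0).
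\]
Their theorems do not say which covering spaces are algebraizable, so they do not compute the target of $c_X$. They also observed that the target is not determined by the source. In this paper we establish all three parts of Grothendieck's answer for $\pi_1^\pet$, and we show that the hypotheses in the third part are necessary.

Call a covering space \emph{ind-finite} if each of its connected components has finite fibres. Let $X^\nu$ be the normalization of $X_\red$. Let $X^\mf\subseteq X^\an$ be the set of points having an open neighborhood homeomorphic to a Euclidean space.

\begin{mainthm}\label{I}{\rm(cf.~\ref{existence} and \ref{cohomological})}
Let $X$ be a scheme locally of finite type over $\C$. For a covering space $Y\to X^\an$ the following are equivalent:
\begin{enumerate}
\item $Y$ is algebraizable;
\item the pullback of $Y$ to $(X^\nu)^\an$ is ind-finite;
\item the restriction of $Y$ to $X^\mf$ is ind-finite;
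\item for every morphism from a smooth curve $C$ to $X$, the pullback of $Y$ to $C^\an$ is ind-finite.
\end{enumerate}
If $X$ is proper and equidimensional of dimension $d$, they are also equivalent to:
\begin{enumerate}\setcounter{enumi}{4}
\item the map $H^{2d}_c(Y,\Z)\to H^{2d}(Y,\Z)$ is injective.
\end{enumerate}
\end{mainthm}

Assume again that $X$ is connected, and write $\Gamma=\pi_1^\tp(X^\an,x_0)$. For each irreducible component $X_i$ of $X$, let $P_i\subseteq\Gamma$ be the image of the fundamental group of $(X_i^\nu)^\an$. It is well defined up to conjugation. We call a subgroup $H\subseteq\Gamma$ \emph{admissible} if
\[
[\gamma P_i\gamma^{-1}:H\cap\gamma P_i\gamma^{-1}]<\infty\qquad\text{for all $i$ and all $\gamma\in\Gamma$.}
\]
These are the open subgroups of a group topology on $\Gamma$, the \emph{admissible topology}.

\begin{mainthm}\label{II}{\rm(cf.~\ref{completion} and \ref{consequences})}
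The map $c_X$ identifies $\pi_1^\pet(X,x_0)$ with the Ra\u{\i}kov completion of $\Gamma$ for the admissible topology. Its kernel is the intersection of the admissible subgroups. If $X$ is of finite type, then $c_X$ is surjective if and only if $\pi_1^\pet(X,x_0)$ is discrete, and it is bijective if and only if every $P_i$ is finite.
\end{mainthm}

A homotopy equivalence need not respect irreducible components, singular loci or normalizations. Nevertheless, in the equidimensional case a proper homotopy equivalence respects the admissible topology. The reason is that this topology can be read off from one $\Gamma$-module, the top compactly supported cohomology of the universal cover (cf.~\ref{stabilizers}).

\begin{mainthm}\label{III}{\rm(cf.~\ref{invariance})}
Let $X,X'$ be connected schemes locally of finite type over $\C$, and let $f\colon X^\an\to X'^{\an}$ be a continuous map. Assume one of the following:
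\begin{enumerate}
\item $f$ is a homeomorphism;
\item $X$ and $X'$ are separated, of finite type and equidimensional, and $f$ is a proper homotopy equivalence.
\end{enumerate}
Then $f_*$ extends uniquely to an isomorphism of topological groups
\[
\pi_1^\pet(X,x_0)\xrightarrow{\ \cong\ }\pi_1^\pet(X',f(x_0)).
\]
In particular, $\pi_1^\pet$ is a homotopy invariant of proper equidimensional $\C$-schemes.
\end{mainthm}

An ordinary homotopy equivalence is not enough in (2). Indeed, $\Gm$ and the affine nodal cubic both have the homotopy type of a circle, and their pro-\'etale fundamental groups are $\hat\Z$ and $\Z$. It is harder to decide whether $\pi_1^\pet$ is a homotopy invariant of \emph{all} proper schemes, or at least of all projective ones. The answer is no.

\begin{mainthm}\label{IV}{\rm(cf.~\ref{counterexample})}
There are connected reduced projective $\C$-schemes $X,X'$ of dimension $2$ such that $X^\an$ and $X'^{\an}$ are homotopy equivalent, while
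\[
\pi_1^\pet(X)\cong\Z^2\qquad\text{and}\qquad\pi_1^\pet(X')\cong\hat\Z^2.
\]
\end{mainthm}

The dimension is the least possible, since a connected scheme of dimension at most one is equidimensional.

Let us indicate how this relates to earlier work. The equivalence of (1) and (2) in Theorem~\ref{I} is a short step from \cite{YZ22}: we use descent along the normalization in the way it is used there to treat quotients of geometric covers. The same descent underlies the van Kampen formulas of E.~Lavanda \cite{Lav18}, M.~Lara \cite{Lara24} and Yu--Zhang \cite{YZ26}, and their condensed version in \cite{HHLMMW}. Those formulas present the fundamental group in terms of the normalization and its algebraic gluing data. That the normalization has a topological meaning goes back to M.~Goresky and R.~MacPherson \cite[\S4]{GM80}. An abelian precursor of Theorem~\ref{III}\,(1) is the invariance of the weight zero part of $H^1$ under homeomorphisms, due to A.~Weber \cite{Web04} and M.~Saito \cite{Sai18}. We know of no earlier form of Theorem~\ref{I}\,(5), Theorem~\ref{III}\,(2) or Theorem~\ref{IV}.

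\subsection*{Notation and conventions.}
All schemes are locally of finite type over $\C$, and they need not be separated unless we say so. Covering spaces may have empty fibres. We give a covering space of $X^\an$ the analytic structure pulled back from $X^\an$, so that continuous maps between covering spaces over $X^\an$ are analytic. We write $X^\sm\subseteq X^\an$ for the set of smooth points of $X_\red$. Its connected components are the sets $U_i=X^\sm\cap X_i^\an$, and $U_i$ is dense in $X_i^\an$. Homology and cohomology have coefficients in $\Z$ by default. We use freely that analytic spaces are locally contractible and that a projective scheme can be triangulated compatibly with a closed subscheme \cite{Loj64}.

A \emph{Noohi group} is a Hausdorff topological group in which the open subgroups form a neighborhood basis of $1$ and which is Ra\u{\i}kov complete, \emph{i.e.} complete for the two-sided uniformity \cite[Proposition 7.1.5]{BS15}. The completion of a non-Hausdorff group is that of its Hausdorff quotient. Besides the theorems of Grothendieck and Yu--Zhang recalled above, we need three facts about geometric covers.
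\begin{enumerate}
\item[(A)] For connected $X$, the group $\pi_1^\pet(X,x_0)$ is a Noohi group, and the fibre at $x_0$ is an equivalence from geometric covers to discrete sets with a continuous $\pi_1^\pet(X,x_0)$-action \cite[Theorem 7.2.5, Lemma 7.4.1]{BS15}. By the definition of $c_X$, analytification corresponds to restriction along $c_X$.
\item[(B)] A geometric cover of a normal scheme is a disjoint union of finite \'etale covers \cite[Lemma 7.4.10]{BS15}.
\item[(C)] Geometric covers satisfy effective descent along proper surjective morphisms of finite presentation (\cite[Proposition 1.16]{Lav18}, based on \cite{Rydh10}).
\end{enumerate}

\section{Algebraizability is a Topological Property}

\begin{lem}\label{restriction}
Let $T$ be a topological space and $U\subseteq T$ an open subset. Suppose that $T$ has a basis of connected open sets $B$ for which $B\cap U$ is non-empty and connected. Then a connected covering space of $T$ remains connected over $U$. In particular, a covering space of $T$ is ind-finite if and only if its restriction to $U$ is.
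\end{lem}

\begin{proof}
Let $Y\to T$ be a connected covering space. The pair $(Y,Y|_U)$ inherits the hypothesis. Suppose that $Y|_U$ is the disjoint union of two non-empty open sets. Each basic open set of $Y$ meets exactly one of them. Hence their closures are disjoint and cover $Y$, which is absurd. For the last claim, apply this to each connected component of the given covering space. Such a component covers a component of $T$ with constant degree, and this degree can be computed at a point of $U$.
\end{proof}

\begin{lem}\label{two spaces}
The hypothesis of \ref{restriction} holds for $U=X^\sm$ and for each of the spaces $T=(X^\nu)^\an$ and $T=X^\mf$. In particular, if $X$ is connected, then $P_i$ is the image of $\pi_1^\tp(U_i)$ in $\Gamma$.
\end{lem}

\begin{proof}
The analytic space $(X^\nu)^\an$ is normal \cite[Expos\'e XII, Proposition 2.1]{SGA1}. A connected normal analytic space stays connected when a nowhere dense closed analytic subset is removed \cite[Chapter 7, \S4]{GR84}. This settles the first case. Applying \ref{restriction} to the universal cover of $(X_i^\nu)^\an$ gives the claim on $P_i$.

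For $X^\mf$, take as a basis the open sets $B$ homeomorphic to some $\R^n$. If $X_i^\an$ meets $B$, then so does $U_i$, and invariance of dimension gives $2\dim X_i=n$. Thus $B\setminus X^\sm$ is a closed analytic subset of $B$ of real dimension at most $n-2$. Its compactly supported cohomology vanishes in degrees $n-1$ and $n$, so
\[
H^n_c(B\cap X^\sm)\cong H^n_c(B)\cong\Z.
\]
Therefore the oriented manifold $B\cap X^\sm$ is non-empty and connected.
\end{proof}

\begin{thm}\label{existence}
Conditions {\rm(1)--(4)} of Theorem~\ref{I} are equivalent.
\end{thm}

\begin{proof}
By \ref{restriction} and \ref{two spaces}, both (2) and (3) say that $Y|_{X^\sm}$ is ind-finite.

If $Y$ is algebraizable, it is the analytification of a geometric cover by \cite[Theorem I]{YZ22}. Then (2) and (4) follow from (B).

Assume (4), and let $U_i$ have positive dimension. The fundamental group of a dense affine open subset of $U_i$ surjects onto that of $U_i$. Cutting this open subset by general hyperplanes, we obtain a smooth connected curve whose fundamental group still surjects, by the Lefschetz theorem for smooth quasi-projective varieties \cite[Part II, \S1.2]{GM88}. So $\pi_1^\tp(U_i)$ acts with finite orbits on the fibre of $Y$. Hence $Y|_{X^\sm}$ is ind-finite.

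It remains to deduce (1) from (2). By the classical Riemann Existence Theorem, the pullback of $Y$ to $(X^\nu)^\an$ is $Z^\an$ for a disjoint union $Z$ of finite \'etale covers of $X^\nu$. In particular $Z$ is a geometric cover. Being a pullback, $Z^\an$ carries a descent datum. This datum is an isomorphism between the analytifications of two geometric covers of $X^\nu\times_XX^\nu$, so it is algebraic by the full faithfulness in \cite[Theorem I]{YZ22}. By faithfulness over $X^\nu\times_XX^\nu\times_XX^\nu$, the algebraic isomorphism satisfies the cocycle condition. As $X^\nu\to X$ is finite and surjective, (C) descends $Z$ to a geometric cover $Y_0$ of $X$.

The maps $Z^\an\to Y_0^\an$ and $Z^\an\to Y$ are finite and surjective, hence topological quotient maps. They have the same fibres, because they induce the same descent datum. Thus $Y\cong Y_0^\an$ over $X^\an$.
\end{proof}

\begin{thm}\label{cohomological}
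Let $X$ be proper and equidimensional of dimension $d$. A covering space $q\colon Y\to X^\an$ is algebraizable if and only if $H^{2d}_c(Y)\to H^{2d}(Y)$ is injective.
\end{thm}

\begin{proof}
We may assume that $X$ is connected. Let $\sL$ be a local system on $X^\an$ with stalk $L$ at $x_0$. The complement of $X^\sm$ has real dimension at most $2d-2$. Together with Poincar\'e duality, this gives isomorphisms, natural in $\sL$,
\[
H^{2d}(X^\an,\sL)\cong H^{2d}_c(X^\sm,\sL)\cong H_0(X^\sm,\sL)\cong\bigoplus_i L_{P_i},
\]
where the subscript denotes coinvariants. Put $F=q^{-1}(x_0)$. The local systems $q_!\Z\subseteq q_*\Z$ have stalks $\Z[F]\subseteq\Z^F$, and the higher direct images vanish. So the map in the statement is the direct sum of the maps
\[
\theta_i\colon \Z[F]_{P_i}\longrightarrow(\Z^F)_{P_i}.
\]
By \ref{existence}, it suffices to show that $\theta_i$ is injective if and only if all $P_i$-orbits in $F$ are finite.

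The source of $\theta_i$ is free on the set of orbits. If the orbits are finite, summation over an orbit is a $P_i$-invariant linear form on $\Z^F$. These forms separate the elements of the source, so $\theta_i$ is injective.

Suppose that some orbit is infinite. Choose a finite symmetric generating set $\Sigma$ of $P_i$. The Schreier graph of the orbit is infinite, connected and locally finite. So there are distinct points $y_0,y_1,\ldots$ in the orbit with $y_{n+1}=s_ny_n$ and $s_n\in\Sigma$. For $s\in\Sigma$, let $u_s\in\Z^F$ be the characteristic function of $\{y_n: s_n=s\}$. Then $\sum_{s\in\Sigma}(u_s-su_s)$ is the characteristic function of $\{y_0\}$. Hence $\theta_i$ kills the non-zero class of $y_0$.
\end{proof}

\section{The Comparison Map is a Completion}

In this section $X$ is connected. Put $\Pi=\pi_1^\pet(X,x_0)$.

\begin{lem}\label{admissible}
The admissible subgroups form a neighborhood basis of $1$ for a group topology on $\Gamma$, and they are exactly its open subgroups. A subgroup $H$ is admissible if and only if the covering space with fibre $\Gamma/H$ is algebraizable.
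\end{lem}

\begin{proof}
Admissibility is preserved by finite intersections, by conjugation and by passing to larger subgroups. This proves the first claim. The index $[\gamma P_i\gamma^{-1}:H\cap\gamma P_i\gamma^{-1}]$ is the size of the $P_i$-orbit of $\gamma^{-1}H\in\Gamma/H$. So $H$ is admissible if and only if the covering space satisfies condition (2) of Theorem~\ref{I}, and \ref{existence} applies.
\end{proof}

\begin{thm}\label{completion}
The map $c_X\colon\Gamma\to\Pi$ is the Ra\u{\i}kov completion of $\Gamma$ for the admissible topology. Its kernel is the intersection of all admissible subgroups.
\end{thm}

\begin{proof}
Let $O\subseteq\Pi$ be an open subgroup. By (A), the $\Gamma$-set $\Pi/O$ is the fibre of an algebraizable covering space, so each $P_i$ has finite orbits on it. Hence the stabilizer $c_X^{-1}(O)$ is admissible. Conversely, let $H$ be admissible. By \ref{admissible} and (A), the action of $\Gamma$ on $\Gamma/H$ is the restriction of a continuous action of $\Pi$. The stabilizer $O\subseteq\Pi$ of the trivial coset is open, and $c_X^{-1}(O)=H$.

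Thus the admissible topology is the topology induced from $\Pi$. Since $\Pi$ is Hausdorff, the kernel is as stated, and $c_X$ embeds the Hausdorff quotient of $\Gamma$ as a topological subgroup of $\Pi$. This subgroup is dense by \cite[Theorem II]{YZ22}, and $\Pi$ is complete by (A). These properties characterize the completion \cite[\S3.6]{AT08}.
\end{proof}

\begin{cor}\label{consequences}\leavevmode
\begin{enumerate}
\item Let $G$ be a Noohi group, for example a discrete group or $\mathrm{GL}_n(\Q_\ell)$. A homomorphism $\rho\colon\Gamma\to G$ extends to a continuous homomorphism $\Pi\to G$ if and only if each $\rho(P_i)$ has compact closure. The extension is unique.
\item Let $X$ be of finite type. Then $c_X$ is surjective if and only if $\Pi$ is discrete, and $c_X$ is bijective if and only if each $P_i$ is finite.
\end{enumerate}
\end{cor}

\begin{proof}
(1) By \ref{completion}, $\rho$ extends if and only if it is continuous for the admissible topology, and the extension is then unique. Continuity means that $O\cap\rho(P_i)$ has finite index in $\rho(P_i)$ for all $i$ and all open subgroups $O\subseteq G$. This says that each $\rho(P_i)$ is precompact. In a complete group, a subgroup is precompact if and only if its closure is compact \cite[\S3.7]{AT08}.

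(2) If $\Pi$ is discrete, then $c_X$ is surjective by density. Suppose conversely that $c_X$ is surjective. As $\Gamma$ is countable, so is $\Pi$. By (1), the closure of $c_X(P_i)$ is a countable compact group, and it is finite by Baire's theorem. The normal subgroup $\ker c_X$ is therefore admissible, and $\Pi=\Gamma/\ker c_X$ is discrete. If $c_X$ is also injective, this argument shows that the $P_i$ are finite. Finally, if the $P_i$ are finite, then the admissible topology is discrete and $c_X$ is bijective.
\end{proof}

\section{Homotopy Invariance}

In the next two lemmas $X$ is connected, separated, of finite type and of dimension $d$. We denote by $\widetilde X$ the universal covering space of $X^\an$.

\begin{lem}\label{top cohomology}
We have $H^n_c(\widetilde X)=0$ for $n>2d$, and there is an isomorphism of $\Gamma$-modules
\[
H^{2d}_c(\widetilde X)\cong\bigoplus_{\dim X_i=d}\Z[\Gamma/P_i].
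\]
\end{lem}

\begin{proof}
The vanishing holds because $\widetilde X$ has real dimension $2d$. Let $\widetilde U\subseteq\widetilde X$ be the preimage of the union of those $U_i$ which have complex dimension $d$. Its complement has real dimension at most $2d-2$, so $H^{2d}_c(\widetilde U)\to H^{2d}_c(\widetilde X)$ is an isomorphism. The complex orientation identifies $H^{2d}_c(\widetilde U)$ with the free abelian group on $\pi_0(\widetilde U)$, and deck transformations preserve this orientation. By \ref{two spaces}, the components lying over $U_i$ form a $\Gamma$-set isomorphic to $\Gamma/P_i$.
\end{proof}

\begin{lem}\label{stabilizers}
For a subgroup $H\subseteq\Gamma$ consider the condition
\begin{equation}\tag{$*$}
[\Gamma_m:H\cap\Gamma_m]<\infty\quad\text{for all non-zero }m\in H^{2d}_c(\widetilde X),
\end{equation}
where $\Gamma_m$ is the stabilizer of $m$. Every admissible subgroup satisfies $(*)$. If $X$ is equidimensional, every subgroup satisfying $(*)$ is admissible.
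\end{lem}

\begin{proof}
Write $m\neq0$ in the basis given by \ref{top cohomology}. The group $\Gamma_m$ permutes the support of $m$, which is finite and non-empty. So a subgroup of finite index in $\Gamma_m$ fixes a basis vector, and hence lies in a conjugate of some $P_i$. This proves the first claim. If $X$ is equidimensional, then every conjugate of every $P_i$ is the stabilizer of a basis vector. This proves the second.
\end{proof}

\begin{thm}\label{invariance}
Let $X,X'$ be connected, and let $f\colon X^\an\to X'^{\an}$ be continuous.
\begin{enumerate}
\item If $f$ is a homeomorphism, then $f_*$ extends uniquely to an isomorphism of topological groups $\pi_1^\pet(X,x_0)\to\pi_1^\pet(X',f(x_0))$.
\item Let $X,X'$ be separated and of finite type, and let $f$ be a proper homotopy equivalence. If $X$ is equidimensional, then $f_*$ extends uniquely to a continuous homomorphism $\pi_1^\pet(X,x_0)\to\pi_1^\pet(X',f(x_0))$. If $X'$ is equidimensional as well, this is an isomorphism of topological groups.
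\end{enumerate}
\end{thm}

\begin{proof}
Use $f_*$ to identify both topological fundamental groups with $\Gamma$. By \ref{completion} we only have to compare the two admissible topologies.

(1) The homeomorphism $f$ maps $X^\mf$ onto $X'^{\mf}$. So it preserves condition (3) of Theorem~\ref{I}. The two topologies agree by \ref{existence} and \ref{admissible}.

(2) Choose a proper homotopy inverse $g$, and proper homotopies from $gf$ and $fg$ to the identities. Each of these four maps ($f$, $g$ and the two homotopies) is proper and induces an isomorphism of fundamental groups. A lift of such a map to the universal covers is a base change of it, and so is proper. It follows that, for lifts $\tilde f$ and $\tilde g$, the composites $\tilde g\tilde f$ and $\tilde f\tilde g$ are properly homotopic to deck transformations. Taking for $\tilde f$ the pointed lift, we get an isomorphism of graded $\Gamma$-modules
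\[
\tilde f^*\colon H^*_c(\widetilde{X'})\xrightarrow{\ \cong\ }H^*_c(\widetilde X).
\]
By \ref{top cohomology} we have $\dim X=\dim X'$, and condition $(*)$ is the same for $X$ and $X'$. Now \ref{stabilizers} shows that a subgroup which is admissible for $X'$ is admissible for $X$. Thus $f_*$ is continuous. If $X'$ is equidimensional, the converse holds too.
\end{proof}

\section{Equidimensionality is Necessary}

Our aim is a projective union of rational surfaces which has the homotopy type of the wedge of a real $2$-torus with a simply connected projective surface $W$. Attaching an elliptic curve to $W$ at one point then produces the same homotopy type. In this section we write $X$ for $X^\an$ in topological statements. We first recall D.~Ferrand's pinching construction.

\begin{lem}\label{pinching}
Let $M,B$ be reduced projective schemes, let $D\subseteq M$ be a closed subscheme, and let $g\colon D\to B$ be a finite morphism.
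\begin{enumerate}
\item The pushout $N=M\sqcup_DB$ exists and is a reduced proper scheme. The map $B\to N$ is a closed immersion. The map $M\to N$ is finite, it restricts to an isomorphism $M\setminus D\cong N\setminus B$, and it is a closed immersion if $g$ is.
\item The space $N^\an$ is both the pushout and the homotopy pushout of $M^\an\leftarrow D^\an\to B^\an$.
\item Let $\sL_M,\sL_B$ be ample line bundles with $\sL_M|_D\cong g^*\sL_B$. Then they are the pullbacks of an ample line bundle on $N$. In particular $N$ is projective.
\end{enumerate}
\end{lem}

\begin{proof}
The existence of $N$ and the properties of the maps are in \cite[Th\'eor\`eme 5.4, Proposition 5.6]{Fer03}. The map $M\sqcup B\to N$ is finite and surjective, and it is injective on structure sheaves. So $N$ is reduced, of finite type by the Artin--Tate lemma, and proper. On analytic spaces this map is a surjection of compact Hausdorff spaces, hence a quotient map. As $(M,D)$ can be triangulated, (2) follows. The line bundles in (3) glue by \cite[Th\'eor\`eme 2.2]{Fer03}, and ampleness on a proper scheme can be checked after a finite surjective pullback.
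\end{proof}

By a \emph{blown-up plane} we mean a surface $S$ obtained from $\PP^2$ by a finite, possibly empty, sequence of blow-ups at points. The pullback of a line and the total transforms of the exceptional curves form the \emph{standard basis} of $H_2(S)$. It is an orthogonal basis, with self-intersections $1,-1,\ldots,-1$.

\begin{lem}\label{attaching}
Let $S$ be a blown-up plane, let $K\subseteq S$ be a chain of smooth rational curves, and let $g\colon K\to B$ be a finite map to a simply connected reduced projective scheme. Suppose that $H_2(K)\to H_2(S)$ is surjective, and that $g_*$ is its composite with a homomorphism $\iota\colon H_2(S)\to H_2(B)$. Then $N=S\sqcup_KB$ is simply connected, and
\[
H_2(N)=H_2(B),\qquad H_3(N)\cong H_3(B)\oplus\Z^{b_2(K)-b_2(S)},\qquad H_4(N)=H_4(B)\oplus\Z[S].
\]
The map $H_2(S)\to H_2(N)$ is $\iota$.
\end{lem}

\begin{proof}
The chain $K$ has the homotopy type of a wedge of $2$-spheres. The claims follow from the van Kampen theorem and the Mayer--Vietoris sequence. Indeed, the map $H_2(K)\to H_2(S)\oplus H_2(B)$ in that sequence has the same kernel as $H_2(K)\to H_2(S)$, and its image is the graph of $-\iota$.
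\end{proof}

The next lemma recognizes the homotopy types that will occur.

\begin{lem}\label{recognition}
Let $T$ be a point or a real $2$-torus. Let $Z$ be a connected CW complex with fundamental group $\Gamma\cong\pi_1(T)$ and universal cover $\widetilde Z$, and put $\Lambda=\Z[\Gamma]$. Suppose given continuous maps $\phi_k\colon\CP^2\to\widetilde Z$ for $1\le k\le r$ and $\psi_j\colon S_j\to\widetilde Z$ for $1\le j\le t$, where the $S_j$ are blown-up planes. Let $\ell_k\in H_2(\widetilde Z)$ be the image of a line under $\phi_k$. Assume that:
\begin{enumerate}
\item[(a)] the $\ell_k$ form a $\Lambda$-basis of $H_2(\widetilde Z)$;
\item[(b)] $H_3(\widetilde Z)\cong\Lambda^s$, and $H_n(\widetilde Z)=0$ for $n>4$;
\item[(c)] the classes $\phi_{k*}[\CP^2]$ and $\psi_{j*}[S_j]$ form a $\Lambda$-basis of $H_4(\widetilde Z)$;
\item[(d)] $\psi_{j*}$ sends each standard basis vector of $H_2(S_j)$ to a $\Gamma$-translate of some $\ell_k$.
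\end{enumerate}
Then $Z$ is homotopy equivalent to $T\vee\bigvee^r\CP^2\vee\bigvee^s\Sph^3\vee\bigvee^t\Sph^4$.
\end{lem}

\begin{proof}
For a simply connected complex $A$, J.~H.~C.~Whitehead \cite{Whi50} constructed a natural exact sequence
\[
\pi_4(A)\to H_4(A)\xrightarrow{\ b\ }Q(H_2(A))\to\pi_3(A)\to H_3(A)\to0.
\]
Here $\eta\colon H\to Q(H)$ denotes the universal quadratic map on an abelian group $H$. If $A$ is a wedge of $2$-spheres with one $4$-cell attached, then $b[A]$ is the class of the attaching map. For a closed simply connected oriented $4$-manifold, the coefficients of this class are those of the cup product form \cite{Mil58}. So for a blown-up plane $S$ with standard basis $(u_m)$ we have
\[
b[S]=\sum_m(u_m\cdot u_m)\,\eta(u_m).
\]

Fix $j$, let $(u_m)$ be the standard basis of $H_2(S_j)$, and use (d) to write $\psi_{j*}u_m=\gamma_m\ell_{k_m}$. By naturality, the class
\[
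\sigma_j=\psi_{j*}[S_j]-\sum_m(u_m\cdot u_m)\,\gamma_m\,\phi_{k_m*}[\CP^2]
\]
is killed by $b$. It is therefore represented by a map $\Sph^4\to\widetilde Z$. By (c), the $\sigma_j$ and the $\phi_{k*}[\CP^2]$ form a $\Lambda$-basis of $H_4(\widetilde Z)$. The exact sequence also lets us represent a $\Lambda$-basis of $H_3(\widetilde Z)$ by maps $\Sph^3\to\widetilde Z$.

After making these maps and the $\phi_k$ pointed by homotopies, we obtain a map
\[
W_0=\textstyle\bigvee^r\CP^2\vee\bigvee^s\Sph^3\vee\bigvee^t\Sph^4\longrightarrow\widetilde Z
\]
which induces isomorphisms $\Lambda\otimes H_n(W_0)\cong H_n(\widetilde Z)$ for $n>0$. There is a pointed map $T\to Z$ inducing an isomorphism on $\pi_1$, because $\dim T\le2$. Together they give a map $T\vee W_0\to Z$. The universal cover of $T\vee W_0$ is a contractible space with one copy of $W_0$ attached for each element of $\Gamma$. So our map is an isomorphism on $\pi_1$ and on the homology of the universal covers. By Whitehead's theorem it is a homotopy equivalence.
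\end{proof}

We now build a simply connected surface containing a cycle of rational curves. The cycle will be glued to itself like the boundary of a square.

\begin{lem}\label{tile}
There is a simply connected reduced projective scheme $M$ with the following properties. The indices $i$ run through $\Z/4$.
\begin{enumerate}
\item The irreducible components of $M$ are four planes and five further blown-up planes. Their classes form a basis of $H_4(M)$, and $H_3(M)\cong\Z^4$.
\item $H_2(M)$ has a basis consisting of nine classes $h,e_i,f_i$. Each standard basis vector of each component maps to one of these. The lines in the four planes have classes $h,e_1,f_1,f_2$.
\item $M$ contains a cycle $D=E_1\cup C_1\cup E_2\cup C_2\cup E_3\cup C_3\cup E_4\cup C_4$ of eight smooth rational curves, which meet in this cyclic order in ordinary nodes. Their classes are
\[
[E_i]=e_i,\qquad[C_i]=f_i-e_i-e_{i+1}.
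\]
\item Some ample line bundle $\sL_M$ has degree $1$ on each component of $D$.
\end{enumerate}
\end{lem}

\begin{proof}
Let $V$ be the blow-up of $\PP^2$ at eight points $p_i,q_i$, no three of which are collinear. Let $F_i$ and $E_i$ be the exceptional curves over $p_i$ and $q_i$, and let $L$ be a line missing the eight points. Call their classes $f_i$, $e_i$ and $h$. Write $\overline{pq}$ for the strict transform of the line through $p$ and $q$. The five curves
\[
E_i,\qquad\overline{p_iq_i},\qquad L,\qquad\overline{p_iq_{i+1}},\qquad E_{i+1}
\]
form a chain $K_i\subseteq V$. Their classes are $e_i$, $h-f_i-e_i$, $h$, $h-f_i-e_{i+1}$, $e_{i+1}$.

Let $S$ be the toric surface obtained by blowing up a torus-fixed point of $\PP^2$ and then the two fixed points on the exceptional curve. Let $h,f,e,e'$ be its standard basis. The toric boundary is a cycle of six curves, with classes
\[
e,\qquad h-f-e,\qquad h,\qquad h-f-e',\qquad e',\qquad f-e-e'.
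\]
Let $K$ be the chain formed by the first five curves, and let $C$ be the sixth.

For each $i$, attach a copy $S_i$ of $S$ to $V$ along an isomorphism $K\cong K_i$ which respects the order of the components. Let $C_i\subseteq S_i$ be the copy of $C$. It meets $V$ in exactly two points, one on $E_i$ and one on $E_{i+1}$. On an end component of the chain, the isomorphism is constrained only at one node. So we can arrange that $C_{i-1}$ and $C_i$ meet $E_i$ in different points. Finally, attach four planes, by identifying a line in each of them with $L$, $E_1$, $F_1$ and $F_2$ respectively. Call the result $M$.

Lemma~\ref{attaching} applies to each of these eight attachments. For $S_i$, the map $\iota$ sends $h,f,e,e'$ to $h,f_i,e_i,e_{i+1}$, and $b_2(K)-b_2(S)=1$. For the planes this difference is $0$. This proves (1) and (2). The curves $C_i$ are pairwise disjoint, and so are the $E_i$. The curve $C_i$ meets $E_i$ and $E_{i+1}$ transversally inside the closed subscheme $S_i\subseteq M$. This proves (3).

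For (4), take $n>4$ so large that $nh-\sum e_i-3\sum f_i$ is ample on $V$. On $S$, the class $nh-3f-e-e'$ has degrees
\[
1,\quad n-4,\quad n,\quad n-4,\quad 1,\quad 1
\]
on the six boundary curves, so it is ample by the toric ampleness criterion. On the four planes take $\sO(n),\sO(1),\sO(3),\sO(3)$. The degrees agree on all the curves that we have identified. A line bundle on a chain of rational curves is determined by its degrees, so \ref{pinching}\,(3) yields $\sL_M$.
\end{proof}

\begin{thm}\label{counterexample}
There are connected reduced projective schemes $X,X'$ of dimension $2$, both homotopy equivalent to
\[
(\Sph^1\times\Sph^1)\vee\textstyle\bigvee^4\CP^2\vee\bigvee^4\Sph^3\vee\bigvee^5\Sph^4,
\]
such that $\pi_1^\pet(X)\cong\Z^2$ and $\pi_1^\pet(X')\cong\hat\Z^2$. The scheme $X$ is equidimensional.
\end{thm}

\begin{proof}
\emph{Construction of $X$.} Take three copies $B_0,B_1,B_2$ of $\PP^1$. Identify both $0,\infty\in B_1$ with $0\in B_0$, and both $0,\infty\in B_2$ with $\infty\in B_0$. Call the resulting projective curve $B$. Its fundamental group is free on two loops $\alpha$ and $\beta$, which run through $B_1$ and $B_2$ from $0$ to $\infty$.

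Let $D\subseteq M$ be as in \ref{tile}. Define a finite surjection $g\colon D\to B$ by choosing isomorphisms as follows.
\begin{itemize}
\item The map $E_i\to B_0$ sends the node on an odd-numbered curve $C_j$ to $0$, and the node on an even-numbered one to $\infty$.
\item For $j=1,2$, the map $C_j\to B_j$ sends $C_j\cap E_j$ to $0$ and $C_j\cap E_{j+1}$ to $\infty$.
\item For $j=3,4$, the map $C_j\to B_{j-2}$ sends $C_j\cap E_j$ to $\infty$ and $C_j\cap E_{j+1}$ to $0$.
\end{itemize}
The induced maps to $B$ agree at the nodes of $D$, so they define a morphism. It sends a generator of $\pi_1^\tp(D)$ to $\alpha\beta\alpha^{-1}\beta^{-1}$.

Choose a smooth point $b_j$ of $B$ on each $B_j$, and put $\sL_B=\sO(b_0+b_1+b_2)$. This line bundle is ample. Both $g^*\sL_B$ and $\sL_M|_D$ have degree $1$ on every component, so they differ by an element of the group $\mathrm{Pic}^0(D)\cong\C^\times$ of line bundles of multidegree zero. Let $E_1^\circ$ be $E_1$ with its two nodes removed, and let $z_0\in E_1^\circ$ be the point over $b_0$. The map $z\mapsto\sO(z-z_0)$ is a bijection $E_1^\circ\to\mathrm{Pic}^0(D)$. By rescaling $g|_{E_1}$ we can move the point over $b_0$ anywhere in $E_1^\circ$. So we can choose $g$ such that $g^*\sL_B\cong\sL_M|_D$. By \ref{pinching},
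\[
X=M\sqcup_DB
\]
is then a reduced projective scheme.

Since $M$ is simply connected, $\Gamma=\pi_1^\tp(X)=\langle\alpha,\beta\mid\alpha\beta\alpha^{-1}\beta^{-1}\rangle\cong\Z^2$. The map $M\to X$ is finite, surjective and an isomorphism away from a curve. Hence $X$ is equidimensional, and $X^\nu$ is the disjoint union of the nine components of $M$. They are simply connected, so all $P_i$ are trivial. By \ref{completion}, $\pi_1^\pet(X)$ is the discrete group $\Z^2$.

\emph{The homotopy type of $X$.} Put $\Lambda=\Z[\Gamma]$, and fix a lift $M\to\widetilde X$. Let $\widetilde B\subseteq\widetilde X$ be the preimage of $B$. It has one copy of $B_0$ for each vertex of the square grid $\Z^2$, and one rational curve for each edge. The space $\widetilde X$ is the homotopy pushout of
\[
\Gamma\times M\longleftarrow\Gamma\times D\longrightarrow\widetilde B.
\]
The copies of $D$ run once around the unit squares of the grid, so $\Lambda\otimes H_1(D)\to H_1(\widetilde B)$ is an isomorphism. By \ref{tile}\,(3), the map $H_2(D)\to H_2(M)$ is injective and $H_2(M)=H_2(D)\oplus\Z h$. The Mayer--Vietoris sequence now gives
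\[
H_2(\widetilde X)=\Lambda h\oplus H_2(\widetilde B),\qquad H_n(\widetilde X)=\Lambda\otimes H_n(M)\quad\text{for }n\ge3.
\]

We keep the same names for classes in $H_2(M)$ and their images in $H_2(\widetilde X)$. The module $H_2(\widetilde B)$ is free on $e_1,[C_1],[C_2]$. The curves $E_1,E_2,E_3,E_4$ lift to the corners $1,\alpha,\alpha\beta,\beta$ of a unit square, and the curves $C_i$ lift to its sides. Thus
\[
e_2=\alpha e_1,\quad e_3=\alpha\beta e_1,\quad e_4=\beta e_1,\quad[C_3]=\beta[C_1],\quad[C_4]=\alpha^{-1}[C_2].
\]
Since $f_i=[C_i]+e_i+e_{i+1}$, we find that $h,e_1,f_1,f_2$ is a $\Lambda$-basis of $H_2(\widetilde X)$, and that
\[
f_3=\beta f_1,\qquad f_4=\alpha^{-1}f_2.
\]
So the lines in the four planes of $M$ form a $\Lambda$-basis, and each of the nine classes $h,e_i,f_i$ is a translate of one of them. In view of \ref{tile}\,(1) and (2), the components of $M$ satisfy the hypotheses of \ref{recognition} with $(r,s,t)=(4,4,5)$. Hence $X$ has the stated homotopy type.

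\emph{Construction of $X'$.} Join four planes in a chain, consecutive ones meeting in a single point. Attach five more copies of $\PP^2$ to the first plane by the identity map: four of them along a pair of lines, and one along a single line. Call the result $W$. It is projective by \ref{pinching}\,(3), applied to $\sO(1)$ on each plane. By \ref{attaching} it is simply connected, the lines of the first four planes form a basis of $H_2(W)$, we have $H_3(W)\cong\Z^4$, and the nine planes form a basis of $H_4(W)$. A line in any of the five new planes is homologous to a line in the first plane. Now \ref{recognition}, with $T$ a point, gives
\[
W\simeq\textstyle\bigvee^4\CP^2\vee\bigvee^4\Sph^3\vee\bigvee^5\Sph^4.
\]

Let $X'$ be obtained by identifying a point of $W$ with a point of an elliptic curve. It is projective by \ref{pinching}, and it has the same homotopy type as $X$. The subgroup $P_i$ belonging to the elliptic curve is all of $\pi_1^\tp(X')\cong\Z^2$. Therefore the admissible subgroups are those of finite index, and $\pi_1^\pet(X')\cong\hat\Z^2$ by \ref{completion}.
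\end{proof}

\begin{rmk}
Every covering space of $X^\an$ is algebraizable, whereas a connected covering space of $X'^{\an}$ is algebraizable only if it is finite. For this pair, the homomorphism of \ref{invariance}\,(2) is the inclusion $\Z^2\to\hat\Z^2$.
\end{rmk}

\begin{thebibliography}{HHL+25}

\bibitem[AT08]{AT08} A.~Arhangel'skii and M.~Tkachenko, \emph{Topological groups and related structures}, Atlantis Press, 2008.

\bibitem[BS15]{BS15} B.~Bhatt and P.~Scholze, \emph{The pro-\'etale topology for schemes}, Ast\'erisque \textbf{369} (2015), 99--201.

\bibitem[Fer03]{Fer03} D.~Ferrand, \emph{Conducteur, descente et pincement}, Bull. Soc. Math. France \textbf{131} (2003), 553--585.

\bibitem[GM80]{GM80} M.~Goresky and R.~MacPherson, \emph{Intersection homology theory}, Topology \textbf{19} (1980), 135--162.

\bibitem[GM88]{GM88} M.~Goresky and R.~MacPherson, \emph{Stratified Morse theory}, Springer, 1988.

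\bibitem[GR84]{GR84} H.~Grauert and R.~Remmert, \emph{Coherent analytic sheaves}, Springer, 1984.

\bibitem[HHL+25]{HHLMMW} P.~J.~Haine, T.~Holzschuh, M.~Lara, C.~Mair, L.~Martini and S.~Wolf, \emph{The condensed homotopy type of a scheme}, with an appendix by B.~Zavyalov, arXiv:2510.07443.

\bibitem[Lar24]{Lara24} M.~Lara, \emph{Fundamental exact sequence for the pro-\'etale fundamental group}, Algebra Number Theory \textbf{18} (2024), 631--683.

\bibitem[Lav18]{Lav18} E.~Lavanda, \emph{Specialization map between stratified bundles and pro-\'etale fundamental group}, Adv. Math. \textbf{335} (2018), 27--59.

\bibitem[{\L}oj64]{Loj64} S.~{\L}ojasiewicz, \emph{Triangulation of semi-analytic sets}, Ann. Scuola Norm. Sup. Pisa (3) \textbf{18} (1964), 449--474.

\bibitem[Mil58]{Mil58} J.~Milnor, \emph{On simply connected $4$-manifolds}, Symposium internacional de topolog\'{\i}a algebraica, Mexico City, 1958, 122--128.

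\bibitem[Ryd10]{Rydh10} D.~Rydh, \emph{Submersions and effective descent of \'etale morphisms}, Bull. Soc. Math. France \textbf{138} (2010), 181--230.

\bibitem[Sai18]{Sai18} M.~Saito, \emph{Weight zero part of the first cohomology of complex algebraic varieties}, preprint, 2018.

\bibitem[SGA1]{SGA1} A.~Grothendieck, \emph{Rev\^etements \'etales et groupe fondamental}, Lecture Notes in Math. \textbf{224}, Springer, 1971.

\bibitem[Web04]{Web04} A.~Weber, \emph{Pure homology of algebraic varieties}, Topology \textbf{43} (2004), 635--644.

\bibitem[Whi50]{Whi50} J.~H.~C.~Whitehead, \emph{A certain exact sequence}, Ann. of Math. (2) \textbf{52} (1950), 51--110.

\bibitem[YZ22]{YZ22} J.-K.~Yu and L.~Zhang, \emph{A comparison theorem for the pro-\'etale fundamental group}, arXiv:2206.01383.

\bibitem[YZ26]{YZ26} J.-K.~Yu and L.~Zhang, \emph{The pro-\'etale fundamental group of singular schemes}, with an appendix by M.~Lara, arXiv:2605.20598.

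\end{thebibliography}

\end{document}
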